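# Quasiparticle lifetime in heavy–light Fermi mixtures from weak coupling to unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the decay rate of light fermions in a dilute gas of heavy mobile atoms without expanding in the scattering length. The temperature plateau known from weak coupling persists at every coupling, and we obtain exact recoil corrections to it. The term of first order in the mass ratio is found at all temperatures. In the degenerate regime we reach second order in $x$, the ratio of recoil energy to temperature. The leading correction at the Fermi level is $-x\cos^2\delta$, with $\delta$ the phase shift. It cancels at unitarity, where the rate is the static value times $1-x^2/6$. We also derive a sum rule for the damping that holds to all orders in $x$. At resonance it forces the rate to exceed the unitarity limit of a fixed scatterer at some energies.

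*Introduction.*—Light fermions scatter from heavier, slowly moving particles in liquid metals, in plasmas and in $^3$He containing ions. Cold atomic mixtures realise this situation with a tunable interaction. Lan, Bruun and Lobo showed that the decay rate of the light atoms then leaves the quadratic Fermi liquid law [1]. For a large mass ratio it has a plateau in temperature, extending from the recoil energy to far above the Fermi temperature. Their calculation is of second order in the scattering length $a$, whereas experiments such as those on $^6$Li–$^{133}$Cs reach resonance [2].

Beyond weak coupling, the closest result is that of Bruun, Pethick and Yu [3]. They recovered the static-impurity self-energy for infinitely heavy minority atoms and showed that the ladder approximation misses it in a degenerate gas. They left finite mass as an open problem. Other strong-coupling studies concern the minority particle: its mobility [4–6], its scattering rate [7], and its energy and spectrum [8–10].

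Here we include recoil systematically in the lifetime of the majority atoms, at arbitrary $a$. The results are Eqs. (9), (17), (18) and (20). They are exact statements about the term linear in the minority density, order by order in the recoil. We use the path representation familiar from heavy-particle diffusion [5,6], but keep the full fermion determinant rather than a pairwise effective action.

*Model.*—The light ($\uparrow$) fermions have mass $m$, Fermi momentum $k_F$ and Fermi temperature $T_F$. The heavy ($\downarrow$) atoms have mass $M$ and density $n_\downarrow$. We set $\hbar=k_B=1$ and define
$$E_R=k_F^2/2M,\qquad x=E_R/T .$$
To first order in $n_\downarrow$ it suffices to consider one heavy atom, at position $\mathbf R$:
$$\hat H=\sum_{\mathbf k}\xi_kc^\dagger_{\mathbf k}c_{\mathbf k}-\frac{\nabla_R^2}{2M}+g\,\psi^\dagger(\mathbf R)\psi(\mathbf R).$$
Here $\xi_k=\epsilon_k-\mu$ and $\epsilon_k=k^2/2m$. We use dimensional regularisation, so $g=2\pi a/m_r$, with $m_r$ the reduced mass. In thermal equilibrium the propagator is $G=G_0+n_\downarrow G_0^2\,\mathcal T+O(n_\downarrow^2)$, and the decay rate is
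$$\Gamma(p,\xi)=-2n_\downarrow\,{\rm Im}\,\mathcal T(p,\xi+i0),\qquad 1/\tau_p=\Gamma(p,\xi_p).\tag{1}$$

For a given periodic imaginary-time path $\mathbf R(\tau)$, the fermions are free particles in a moving contact potential. Integrating them out gives, with $\mathbf r=\mathbf R(\tau)-\mathbf R(\tau')$,
$$\mathcal T(p,\tau-\tau')=\big\langle K^{-1}(\tau,\tau')\,e^{-i\mathbf p\cdot\mathbf r}\big\rangle,\qquad K=g^{-1}\delta(\tau-\tau')-G_0(r,\tau-\tau').\tag{2}$$
Paths are weighted by $\exp(-\frac M2\int\dot{\mathbf R}^2d\tau)\det K$. Without the determinant they are Gaussian, with
$$\langle e^{i\mathbf k\cdot\mathbf r}\rangle_0=e^{-k^2w(\tau-\tau')/2M},\qquad w(\tau)=|\tau|(1-T|\tau|).$$

Averaging the plane waves in $G_0$ over directions gives
$$G_0(r,\tau)=\sum_{j\ge0}\frac{(-r^2)^j}{(2j+1)!}\,g_j(\tau),\qquad g_j(z)=\int\!\frac{d^3q}{(2\pi)^3}\frac{q^{2j}}{z-\xi_q}=-\frac{im}{2\pi}k^{2j+1},\tag{3}$$
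where $k=\sqrt{2m(z+\mu)}$ and ${\rm Im}\,k>0$.

For $M=\infty$ we recover the static amplitude and rate [3]:
$$t=-\frac{\theta}{\pi\rho},\qquad \theta=e^{i\delta}\sin\delta,\qquad \Gamma_0(p)=\frac{4\pi n_\downarrow}{mp}\sin^2\delta .\tag{4}$$
Here $\cot\delta=-1/ka$ and $\rho=mk/2\pi^2$.

*Non-zero temperature, arbitrary degeneracy.*—Each power of $r$ costs $M^{-1/2}$, and by (3) the kernel $K$ has no term linear in $r$. The zeroth-order amplitude does not depend on the path, so the determinant drops out of the normalised average at order $1/M$. Hence
$$\mathcal T=t+\frac1{2M}\left(t^2\,\mathcal Dg_1+p^2\,\mathcal Dt\right)+O(M^{-2}),\tag{5}$$
where $\mathcal D$ denotes multiplication by $-w(\tau)$ in imaginary time. In the first term $g$ must still be expanded as $g^{-1}\simeq(m/2\pi a)(1-m/M)$.

To evaluate $\mathcal D$, take a pole $1/(z-\xi)$ with Fermi occupation $n$. Multiplying it by $e^{-\Delta\tau}$ for $0<\tau<1/T$ turns it into $(1-n+ne^{-\Delta/T})/(z-\xi-\Delta)$. Since $-w=(\partial_\Delta+T\partial_\Delta^2)e^{-\Delta\tau}$ at $\Delta=0$, we find
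$$\mathcal D\frac1{z-\xi}=\frac{1-2n}{(z-\xi)^2}+\frac{2T}{(z-\xi)^3}.\tag{6}$$
For a function $h$ with spectral weight $\mathcal A_h$, this reads $\mathcal Dh=-h'+Th''+2\Phi_h'$. Here
$$\Phi_h(\epsilon)=\int d\epsilon'\,\frac{\mathcal A_h(\epsilon')\,n(\epsilon')}{\epsilon-\epsilon'+i0},\qquad \epsilon=z+\mu .$$

We now go on shell, $k=p$. The terms without $\Phi$, including the change of $g$, follow from $\partial_\epsilon=(m/k)\partial_k$ and $\partial_k(\theta/k)=i(\theta/k)^2$:
$$-\pi\rho\,\delta\mathcal T_{\rm vac}=\frac mM\Big[\theta-i\theta^2+\frac{T}{2\epsilon}\big(i\theta^2-\theta^3\big)\Big].\tag{7}$$

For the remaining terms we need $\mathcal A_{g_1}=2m\epsilon\rho$ and $\mathcal A_t=\rho|t|^2$. The bound state present for $a>0$ adds only a real part to $\Phi_t$. These terms give
$$\frac{\delta\Gamma_{\rm med}}{\Gamma_0}=\frac mM\Big[\frac{2\epsilon(\mathcal A_tn)'}{\mathcal A_t}+\frac{2(\epsilon\rho n)'}{\rho}\cos2\delta-\Lambda\sin2\delta\Big],\tag{8}$$
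where
$$\Lambda(\epsilon)=\frac{2}{\pi\sqrt\epsilon}\,\frac{d}{d\epsilon}\Big[\epsilon\;{\rm p.v.}\!\int_0^\infty\! d\epsilon'\,\frac{\sqrt{\epsilon'}\,n(\epsilon')}{\epsilon-\epsilon'}\Big].$$
Using $2\epsilon\mathcal A_t'/\mathcal A_t=\cos2\delta$ and adding the imaginary part of (7), we obtain
$$\boxed{\frac1{\tau_p}=\Gamma_0\Big\{1+\frac mM\Big[4\epsilon n'\cos^2\delta+\frac{T}{2\epsilon}\cos\delta\cos3\delta+2\sin^2\delta+4n\cos2\delta-\Lambda\sin2\delta\Big]\Big\}}\tag{9}$$
up to $O(M^{-2})$. All quantities are evaluated at $\epsilon=\epsilon_p$.

For $p=k_F$, the first term in the square bracket grows on cooling and the second on heating. The correction is small for $E_R\ll T\ll T_FM/m$, which is the plateau of Ref. [1], now at any $a$. Two cases deserve attention.

(i) *$T\ll T_F$ and $p=k_F$.* The first term dominates and $1/\tau=\Gamma_0(1-x\cos^2\delta)$. For $\delta\to0$ this is the result of Ref. [1]. As in the Koshino–Taylor effect [11], it arises because Pauli blocking spoils the cancellation between the loss of elastic scattering and the gain of inelastic scattering.

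(ii) *Unitarity.* Both growing terms vanish, and at every temperature
$$\frac1{\tau_p}=\frac{4\pi n_\downarrow}{mp}\Big[1+\frac{2m}{M}\tanh\frac{\xi_p}{2T}+O(M^{-2})\Big].\tag{10}$$
The first-order correction never exceeds $2m/M$ in magnitude. The low-temperature edge of the plateau is therefore governed by the next order.

*Non-zero temperature, degenerate case.*—We now let $m/M\to0$ and $T/T_F\to0$ at fixed $x$ and $\xi/T$. In (3) we may then replace $k(i\omega_n)$ by $k_Fs_n$, where $s_n={\rm sgn}\,\omega_n$ and $\omega_n=(2n+1)\pi T$. (From here on, $n$ is a Matsubara index.) This is the usual Fermi-edge kernel [12]. We show below that its frequency sums converge at every order, so they are dominated by frequencies of order $T$. The neglected band curvature contributes terms that vanish with $T/T_F$ and $m/M$.

Let $\mathbf u=k_F\mathbf R$, and let $J(\tau,\tau')$ be the average of $e^{i\hat{\mathbf e}\cdot[\mathbf u(\tau)-\mathbf u(\tau')]}$ over unit vectors $\hat{\mathbf e}$. We keep the dimension $d$ of $\mathbf u$ general, since this provides a check. Writing $\circ$ for the pointwise product of kernels in $(\tau,\tau')$, Eq. (2) becomes
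$$f\equiv-\pi\rho\,\mathcal T=\big\langle(\cot\delta-iS)^{-1}\circ J\big\rangle,\qquad S=s\circ J .\tag{11}$$
The weight is $\det(\cot\delta-iS)$ times the free one, and $\Gamma/\Gamma_0={\rm Im}\,f/\sin^2\delta$. Each component of the Fourier modes $\mathbf u_l$, $l\ne0$, has the free variance
$$D_l=\lambda/l^2,\qquad\lambda=x/2\pi^2 .$$

We expand $J=1-X+Y+\dots$, where $X=|\mathbf u(\tau)-\mathbf u(\tau')|^2/2d$ and $Y$ is quartic, with $\langle Y\rangle_0=E_R^2w^2/2$. Put $A=s\circ X$, $B=s\circ Y$, $\sigma=\sin^2\delta$ and
$$\hat\theta=(\cot\delta-is)^{-1}=\sin\delta\cos\delta+i\sigma s .$$
The diagonal elements $\theta_n$ of $\hat\theta$ equal $\theta$ for $n\ge0$ and $\theta^*$ for $n<0$. Because $X$ and $Y$ vanish at equal times, $\hat\theta\circ X=i\sigma A$ and $\hat\theta\circ Y=i\sigma B$. Through order $\lambda^2$, for $n\geq0$,
$$f(i\omega_n)=\theta-i(\sigma+\theta^2)\langle A-B\rangle_{nn}-\theta^2\langle A\hat\theta A\rangle_{nn}+i\big\langle(\hat\theta A\hat\theta)\circ X\big\rangle_{nn}.\tag{12}$$

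For any operator $N$ we have $N\circ X=\sum_a[u^a,[u^a,N]]/2d$. In particular, the pair of modes $(l,l')$ contributes $\mathbf u_l\cdot\mathbf u_{l'}\,\Delta/2d$ to $A_{n,n-l-l'}$, with
$$\Delta=s_n-s_{n-l}-s_{n-l'}+s_{n-l-l'} .$$
The free average is $a_n=\langle A_{nn}\rangle_0=\sum_lD_l(s_n-s_{n-l})$. For $n\ge0$ it equals $2\lambda\psi'(v)$, where $v=n+1$ and $\psi$ is now the digamma function.

At this order the determinant enters only through $\langle A\rangle$. It adds to the action the term
$$\sigma\,{\rm Tr}\,sA=\frac{2\sigma}d\sum_l|l|\,|\mathbf u_l|^2,$$
which is the known Ohmic friction [5,6]. This shifts $D_l$ by $-4\sigma\lambda^2/(d|l|^3)$. With $\zeta(k,v)$ the Hurwitz zeta function,
$$\langle A\rangle_{nn}=2\lambda\psi'(v)-\frac{8\sigma}{d}\lambda^2\zeta(3,v).$$

Wick's theorem gives the other averages:
$$\begin{aligned}
\langle B\rangle_{nn}&=\tfrac12\sum_{ll'}D_lD_{l'}\Delta,\\
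\langle A\hat\theta A\rangle_{nn}&=\theta a_n^2+\frac1{2d}\sum_{ll'}D_lD_{l'}\,\theta_{n-l-l'}\Delta^2,\\
\langle(\hat\theta A\hat\theta)\circ X\rangle_{nn}&=\sum_lD_l\big(\theta^2a_n-\theta_{n-l}^2a_{n-l}\big)+\frac1d\sum_{ll'}D_lD_{l'}\Delta\big(\theta\,\theta_{n-l-l'}+\theta_{n-l}\theta_{n-l'}\big).
\end{aligned}\tag{13}$$
Only three regions of the $(l,l')$ plane contribute:

| Region | $(s_{n-l},s_{n-l'},s_{n-l-l'})$ | $\Delta$ | $\sum(ll')^{-2}$ |
|---|---|---|---|
| $l,l'\le n<l+l'$ | $(+,+,-)$ | $-2$ | $P$ |
| $l+l'\le n<l$, and its mirror image | $(-,+,+)$, $(+,-,+)$ | $2$ | $Q$ each |
| $l,l'>n$ | $(-,-,-)$ | $2$ | $H$ |

In units of $\lambda^2$, the three lines of (13) are therefore
$$\begin{gathered}
H+2Q-P,\qquad 4\theta H+\tfrac2d\big(\theta^*P+2\theta Q+\theta^*H\big),\\
2\big[\theta^2(H+Q-P)+\theta^{*2}Q\big]+\tfrac2d\big[(\sigma+\theta^2)(2Q-P)+(\sigma+\theta^{*2})H\big].
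\end{gathered}$$
The sums themselves are
$$H=\psi'(v)^2,\qquad Q=\sum_{k\ge1}\frac{\psi'(k)}{(v+k-1)^2},\qquad P=4\sum_{k\ge0}\frac{\psi(v+k)-\psi(1)}{(v+k)^3}-\zeta(4,v).\tag{14}$$
To get the last one, note that partial fractions give $P(v)-P(v+1)=4[\psi(v)-\psi(1)]/v^3-1/v^4$, and that $P(\infty)=0$.

Let $\eta=e^{2i\delta}$, so that $\theta^2=\sigma\eta$ and $\theta=i(1-\eta)/2$. Equation (12) becomes
$$\begin{aligned}
f&=\theta-2i\sigma\lambda(1+\eta)\psi'(v)+i\sigma\lambda^2\big(F_0+F_1/d\big)+O(\lambda^3),\\
F_0&=-(1+3\eta)P+(2+4\eta+2\eta^{-1})Q+(1+\eta+2\eta^2)H,\\
F_1&=8\sigma(1+\eta)\zeta(3,v)-(3+\eta)P+(4+2\eta+2\eta^2)Q+(1+\eta+2\eta^{-1})H .
\end{aligned}\tag{15}$$
These functions are analytic for ${\rm Re}\,v>0$ and decay at infinity. The continuation to real frequency is thus unique [13], and amounts to setting $v=\frac12-iy/\pi$ with $y=\xi/2T$.

The factor $1+\eta$ explains the cancellation at resonance. Recoil modifies the incoming and outgoing waves with amplitude $\sigma$, and the intermediate propagation with amplitude $\sigma\eta$. At $\delta=\pi/2$ the two interfere destructively.

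One combination of the sums has an elementary real part. By definition, $\lambda^2(H+2Q-P)=\frac12E_R^2\mathcal D^2s$. By (6), $\mathcal D$ acts on a spectral weight as
$$\mathcal A\mapsto\frac1{4T}\big[\partial_y^2\mathcal A-2\partial_y(\mathcal A\tanh y)\big].$$
Applying this twice to a constant gives
$${\rm Re}\,(H+2Q-P)=\pi^4\big(3\,{\rm sech}^4y-2\,{\rm sech}^2y\big).\tag{16}$$

(i) *The Fermi level.* At $\xi=0$ all the sums are real. We have $\psi'=\pi^2/2$ and $\zeta(3,\frac12)=7\zeta(3)$, and (16) gives $P=2Q-3\pi^4/4$. For $d=3$ we find
$$\boxed{\frac1{\tau_{k_F}}=\Gamma_0\Big[1-x\cos^2\delta+x^2\Big(\cos^4\delta+\tfrac12\cos^2\delta-\tfrac16+b\sin^22\delta\Big)+O(x^3)\Big]}\tag{17}$$
where $\cos^2\delta=1/[1+(k_Fa)^2]$ and
$$b=\frac1{3\pi^4}\Big[7\zeta(3)-\sum_{k\ge1}\frac{\psi'(k)}{(k-\frac12)^2}\Big]\approx0.0049 .$$

As a check, the golden rule [1] gives
$$\frac{\Gamma}{\Gamma_0}=\frac1{x\sqrt\pi}\int_0^{\sqrt x}\!dq\,e^{-q^2}\int_{-\infty}^\infty\! dq'\,\frac{e^{-q'^2/4q^2}}{\cosh q'}=1-x+\tfrac43x^2+\dots,$$
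in agreement with (17) at $\delta=0$.

(ii) *Unitarity.* For $\eta=-1$, Eq. (15) reduces to
$$f=i+2i\lambda^2(1-1/d)(P-2Q+H).$$
This allows a check at strong coupling. In one dimension $1+if$ is the transmission amplitude, and $\delta=\pi/2$ describes an impenetrable atom. The correction must then vanish, and it does.

For $d=3$, write $\psi'(\frac12-iy/\pi)=\pi^2[\frac12{\rm sech}^2y+i\phi(y)]$. Using (16),
$$\boxed{\frac{\Gamma(\xi)}{\Gamma_0}=1+\frac{x^2}6\Big[4\,{\rm sech}^2y-5\,{\rm sech}^4y-4\phi(y)^2\Big]+O(x^3)}\tag{18}$$
The rate is $\Gamma_0(1-x^2/6)$ at the Fermi level. At $\xi=\pm2T$ it is about $\Gamma_0(1+0.08x^2)$, above the largest value possible for a fixed $s$-wave scatterer. This is allowed because a moving atom does not scatter in a single channel.

*Sum rule.*—We now consider all orders of (11). Expand the observable and the logarithm of the determinant in powers of $\mathbf u$. Only even powers occur. Each graph has one external vertex, from the observable, and any number of loop vertices, from the terms ${\rm Tr}[\hat\theta(S-s)]^k$. Vacuum graphs cancel in the normalisation. Constants $C$ below may depend on the order.

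Consider the coefficient of a product of $j$ modes $\mathbf u_{l_1},\dots,\mathbf u_{l_j}$ in a matrix element starting at index $n$. It is bounded. It depends on $n$ and the $l_i$ only through the signs $s_{n-l_I}$, where $l_I$ is the sum over a subset $I$ of the legs. Call leg $i$ *active* if $s_{n-l_I}\ne s_{n-l_I-l_i}$ for some subset $I$ of the other legs.

If a leg is inactive, setting its $l_i$ to zero leaves the coefficient unchanged. But $\mathbf u_0$ is a translation of the whole path and drops out of $J$. Hence *the coefficient vanishes unless every leg is active.*

(i) *Convergence.* Leg $i$ is active for at most $2^{j-1}|l_i|$ values of $n$. A loop vertex is therefore bounded by $C\min_i|l_i|$.

Two-leg vertices can be absorbed into the lines, which remain bounded by $C/l^2$. For a loop vertex with $j\ge4$ we use $\min_i|l_i|\le\prod_i|l_i|^{1/4}$. Each line then carries at most $|l|^{-3/2}$, so every graph converges absolutely, even if frequency conservation is ignored. The same bounds show that every correction to the propagator $D_l$ is $O(|l|^{-3})$.

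(ii) *High frequency.* The two-leg external vertex contributes $-2i(\sigma+\theta^2)$ times the sum of the full propagator over $l>n$. This equals $-2i(\sigma+\theta^2)\lambda/n+O(n^{-2})$.

For an external vertex with $j\ge4$, let $l$ be the index of the line carrying its largest leg. Let $L$ be the sum of $|l_i|$ over its legs on other lines. There is at least one such leg. Activity imposes two conditions:

- Some sign must be negative, so $|l|>n/j$.
- A leg on another line must be active, so either $L\ge n$ or $\big||l|-n\big|\le L$.

With the other indices fixed, the sum of $l^{-2}$ over the allowed $l$ is at most
$$C\min(1/n,\;L/n^2)\le CL^{1/4}n^{-5/4}.$$
If this line ends on a loop vertex, we bound that vertex by $\prod|l_i|^{1/3}$ over its other legs. Every remaining line then carries at most $|l_i|^{-4/3+1/4}$, which is summable.

At every order in $x$, therefore,
$$f(i\omega_n)=\theta-i\sigma(1+\eta)\frac{2E_R}{\pi\omega_n}+O(\omega_n^{-5/4}).\tag{19}$$
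The spectral representation gives
$${\rm Im}\,f(i\omega)=\frac\sigma\pi\int d\xi\,\frac{\omega}{\omega^2+\xi^2}\,\frac{\Gamma(\xi)}{\Gamma_0}.$$
Comparing with (19), we obtain to all orders in $x$
$$\boxed{\lim_{n\to\infty}\int d\xi\,\frac{\omega_n^2}{\omega_n^2+\xi^2}\Big[\frac{\Gamma(\xi)}{\Gamma_0}-1\Big]=-4E_R\cos^2\delta }\tag{20}$$
The Lorentzian removes the odd $1/\xi$ tail of $\Gamma$. The limit is taken after $T/T_F\to0$.

Recoil thus removes a temperature-independent area from the damping near the Fermi level. At resonance it removes none, so any dip must be compensated by an excess over $\Gamma_0$.

Equation (18) obeys this rule. Since $\phi$ is the Hilbert transform of $\frac12{\rm sech}^2y$, we have $\int\phi^2dy=\frac13$, and the bracket integrates to $8-\frac{20}3-\frac43=0$. The rule also holds for the golden-rule rate at $T=0$, which is $\Gamma/\Gamma_0=\min(|\xi|/4E_R,1)$ in the dilute limit.

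*Experimental probes.*—Momentum-resolved radio-frequency spectroscopy [14] of the light atoms measures $\Gamma$, provided the final state does not interact with the heavy atoms. Otherwise vertex corrections must be included [3]. At resonance $\Gamma_0=(4/3\pi)(n_\downarrow/n_\uparrow)\epsilon_F$, and our results apply to the slope of the line width against $n_\downarrow$.

For $^6$Li–$^{133}$Cs at $T=0.2T_F$, we have $x\approx0.23$. The terms in (17) then lower the rate by about 16% at weak coupling, but by less than 1% at resonance. A scan of the scattering length would test the factor $\cos^2\delta$, while the energy dependence of the width would test (18) and (20).

*Discussion and conclusions.*—The plateau in the majority decay rate is not restricted to weak coupling, and it is flattest at unitarity. We have obtained its first correction at all temperatures, its second correction in the degenerate gas, and a sum rule valid to all orders in the recoil.

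These results have two limits. First, they are linear in $n_\downarrow$. Induced interactions and Efimov physics involving two heavy atoms enter at order $n_\downarrow^2$, so strongly interacting mixtures of equal densities are not covered. Second, we have not bounded the remainder of the recoil expansion or shown that it converges. In particular, (20) is established order by order, and its validity for $T\lesssim E_R$ beyond weak coupling remains to be proved.
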